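# Bounding the $W$-exchange mechanism in two-body baryonic $B$ decays with charm fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimates of the $W$-exchange contribution to $\bar B\to{\bf B}_c\bar{\bf B}'$ decays rely on hadronic models. We show that its factorizable part can be bounded without a model of the baryon form factors. Positivity limits each two-body rate by a moment of the inclusive charmed-baryon spectrum, and collinear factorization relates that moment to $e^+e^-$ data. At leading power and next-to-leading order in $\alpha_s$, we find ${\cal B}_{\rm fac}(\bar B_s^0\to\Lambda_c^+\bar p)<3.7\times10^{-8}$, ${\cal B}_{\rm fac}(\bar B^0\to\Xi_c^+\bar\Sigma^-)<3.2\times10^{-7}$ and ${\cal B}_{\rm fac}(\bar B^0\to\Sigma_c^+\bar p)<8.2\times10^{-8}$, each multiplied by $(a_2/0.04)^2$. These limits are 20 to 35 times below the existing predictions for the same amplitude. The form factors behind those predictions exceed the QCD spectral function fourfold, independently of $a_2$ and of any fragmentation data. Our limits need no $SU(3)$ symmetry, and they extend to decuplet antibaryons and excited charmed baryons.

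## I. Introduction

Two-body baryonic $B$ decays with a charmed baryon ${\bf B}_c$ proceed through $W$-emission and $W$-exchange, and the size of the latter is still debated. The relevant measurements include [1, 2]

$$
\begin{aligned}
{\cal B}(\bar B^0\to\Lambda_c^+\bar p)&=(1.52\pm0.17)\times10^{-5},\\
{\cal B}(\bar B^0\to\Sigma_c^+\bar p)&<2.4\times10^{-5},\\
{\cal B}(\bar B_s^0\to\Lambda_c^+\bar\Lambda_c^-)&=(5.0\pm1.6)\times10^{-5}.
\end{aligned}\tag{1}
$$

The last mode has no emission diagram, so exchange cannot always be ignored.

Körner found a small exchange contribution to $\bar B^0\to\Lambda_c^+\bar p$ [3], and later pole-model and perturbative QCD (PQCD) studies omitted it [4, 5]. Hsiao, Tsai, Lih and Rodrigues [6] stressed that the charm mass lifts the helicity suppression. Using the factorizable amplitude with light-front form factors, they predicted

$$
\begin{aligned}
{\cal B}(\bar B_s^0\to\Lambda_c^+\bar p)&=(0.8\pm0.3)\times10^{-6},\\
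{\cal B}(\bar B^0\to\Xi_c^+\bar\Sigma^-)&=(1.1\pm0.4)\times10^{-5},\\
{\cal B}(\bar B^0\to\Sigma_c^+\bar p)&=(2.9^{+0.8}_{-0.9})\times10^{-6}.
\end{aligned}\tag{2}
$$

They left out decuplet antibaryons, for which no form factors were available. Recently, Zou, Li and Rui [7] included exchange in a PQCD calculation of $\bar B^0\to\Lambda_c^+\bar p$ with model distribution amplitudes. They found it to be about half of the emission amplitude. The doubly charmed modes have been studied with topological amplitudes [8] and with rescattering [9].

All the dynamical estimates depend on a model of baryon-pair production at $q^2=m_B^2$. We avoid such a model by noting that the factorizable amplitude creates a colour-singlet $c\bar u$ pair from the vacuum. The charm quark then hadronizes as it does in $e^+e^-$ annihilation, where it seldom produces a baryon, and still more seldom one that carries almost all of its momentum.

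Bounding exclusive rates by inclusive ones is an old idea. Dispersive bounds constrain integrals of timelike form factors [10], and inclusive sum rules constrain semileptonic form factors [11]. The link between form factors and the endpoint of inclusive spectra goes back to Refs. [12]. To our knowledge, measured fragmentation functions have not been used to bound these decays. We do so here for every mode of Ref. [6], and for the decuplet and excited-baryon modes.

## II. Formalism

For a state $X$ with the flavor of $c\bar u$, we write the exchange amplitude as ${\cal A}_{\rm fac}+{\cal A}_{\rm nf}$. The factorizable term, which is the one calculated in Ref. [6], is

$$
{\cal A}_{\rm fac}(\bar B_q\to X)=\frac{G_F}{\sqrt2}\,a_2V_{cb}V_{uq}^*\,
\langle X|(\bar cu)_{V-A}|0\rangle\langle0|(\bar qb)_{V-A}|\bar B_q\rangle ,\tag{3}
$$

with $q=d,s$. The second matrix element is proportional to $f_Bp_B^\mu$. With $m_u=0$, the equations of motion give, up to a phase,

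$$
{\cal A}_{\rm fac}=\frac{G_F}{\sqrt2}\,a_2V_{cb}V_{uq}^*f_B\,\langle X|J_S-J_P|0\rangle ,\qquad
J_S=m_c\,\bar cu,\quad J_P=m_c\,\bar c\gamma_5u .\tag{4}
$$

We first sum over all $X$. Parity removes the interference between $J_S$ and $J_P$. The optical theorem then expresses the total width through their two-point functions $\psi_{S,P}$:

$$
\Gamma_{\rm inc}=\frac{G_F^2|a_2V_{cb}V_{uq}^*|^2f_B^2}{2m_B}\,
\big[{\rm Im}\,\psi_S(m_B^2)+{\rm Im}\,\psi_P(m_B^2)\big].\tag{5}
$$

The $B$ mass lies far above the $c\bar u$ resonances, so we use quark-hadron duality, as for the ratio $R$ in $e^+e^-$ annihilation. Both spectral functions equal $(3/8\pi)\,\bar m_c^2\,m_B^2K$, where [13]

$$
K=1+\frac{17}{3}\frac{\alpha_s}{\pi}+30.5\Big(\frac{\alpha_s}{\pi}\Big)^2+\dots\tag{6}
$$

for four flavors. The $\overline{\rm MS}$ mass $\bar m_c$ and $\alpha_s$ are taken at $\mu=m_B$. We drop the negative correction $-2\bar m_c^2/m_B^2$, which only weakens the bounds. Hence

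$$
\Gamma_{\rm inc}=\frac{3G_F^2}{8\pi}\,|a_2V_{cb}V_{uq}^*|^2f_B^2\,m_B\,\bar m_c^2K .\tag{7}
$$

The fractions $R_X=\Gamma_{\rm fac}(X)/\Gamma_{\rm inc}=R_X^S+R_X^P$ are independent of $a_2$, $f_B$ and the CKM elements. For any set of final states they obey

$$
\sum_XR_X^S\le\frac12,\qquad \sum_XR_X^P\le\frac12 .\tag{8}
$$

For two spin-$1/2$ ground-state baryons, let $m_\pm=m_{{\bf B}_c}\pm m_{\bar{\bf B}'}$, and define

$$
\langle X|J_S|0\rangle=m_-f_0\,\bar uv,\qquad \langle X|J_P|0\rangle=m_+g_0\,\bar u\gamma_5v .
$$

In the notation of Ref. [6], $f_0=f_1+m_B^2f_3/(m_+m_-)$ and $g_0=g_1+m_B^2g_3/m_+^2$. The two-body rate gives

$$
R_X^S=\frac{|\vec p|\,m_-^2|f_0|^2}{3m_B\bar m_c^2K}\Big(1-\frac{m_+^2}{m_B^2}\Big),\qquad
R_X^P=\frac{|\vec p|\,m_+^2|g_0|^2}{3m_B\bar m_c^2K}\Big(1-\frac{m_-^2}{m_B^2}\Big),\tag{9}
$$

where $\vec p$ is the baryon momentum in the $B$ rest frame.

To improve on Eq. (8), we tag the charmed baryon. Let $H$ be an isospin multiplet of charmed baryons. For a hadron produced by a source of mass $Q$ at rest, we use the light-cone fraction $z=(E+|\vec p|)/Q$. The moments of the inclusive spectrum are

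$$
N_n^H=\sum_XR_X\Big\langle\sum_{h\in H}z_h^n\Big\rangle_X ,\tag{10}
$$

where $h$ includes products of strong and electromagnetic decays. Every term is non-negative, and a two-body state has a fixed value $z=z_X$. Therefore

$$
\sum_{X=H\bar{\bf B}'}z_X^n\,R_X\le N_n^H .\tag{11}
$$

This inequality is exact, with resonances treated as particles. It holds for baryons of any spin. For $n=0$, the left side may also include modes whose charmed baryon always decays into $H$.

The right side is a single-hadron inclusive observable, to which collinear factorization applies [14]. A state of mass $m_{B_{(s)}}$ and charm $+1$ is too light to contain an anticharmed baryon. We may thus replace $H$ by $H-\bar H$ in Eq. (10), and gluon fragmentation cancels. Light quarks fragment into $H$ only through an extra $c\bar c$ pair, which does not contribute to this difference at our order. What remains is the $n$th moment $D_n^H$ of the non-singlet function $D_{c\to H}-D_{\bar c\to H}$.

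The same function determines the yield in $e^+e^-$ annihilation. Let

$$
F_H=\frac{\sigma(e^+e^-\to H\ {\rm or}\ \bar H+{\rm anything})}{2\sigma_{c\bar c}},
$$

and let $\langle z^n\rangle_H$ be the moment of the normalized spectrum measured at energy $\sqrt s$. With $\bar\alpha=C_F\alpha_s/2\pi$, at leading power and next-to-leading order,

$$
\begin{aligned}
N_n^H&=\big[1+\bar\alpha(m_B)\,c_n^S\big]\,D_n^H(m_B),\\
F_H\langle z^n\rangle_H&\ge\big[1+\bar\alpha(\sqrt s)\,c_n^V\big]\,D_n^H(\sqrt s).
\end{aligned}\tag{12}
$$

The second line is an inequality because secondary $c\bar c$ pairs add to the measured yield.

The $\overline{\rm MS}$ coefficient for the vector current, normalized to the total cross section, is [15]

$$
c_n^V=\int_0^1dx\,(x^n-1)\left[\frac{1+x^2}{1-x}\ln\!\big(x^2(1-x)\big)-\frac{3}{2(1-x)}+\frac52-\frac32x\right].\tag{13}
$$

With $N=n+1$ and $S_k=\sum_{j=1}^Nj^{-k}$, this evaluates to

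$$
c_n^V=S_1^2+5S_2+\Big(\frac32-\frac1{N(N+1)}\Big)S_1-\frac2{N^2}+\frac3{(N+1)^2}+\frac1N-\frac{3}{2(N+1)}-6 .\tag{14}
$$

The scalar coefficient follows by comparing real gluon emission from the two currents. For quark and antiquark energy fractions $x_{1,2}$, the distribution is $\bar\alpha\,{\cal N}/[(1-x_1)(1-x_2)]$, with

$$
{\cal N}_V=x_1^2+x_2^2,\qquad {\cal N}_S=1+(x_1+x_2-1)^2={\cal N}_V+2(1-x_1)(1-x_2).\tag{15}
$$

The two distributions differ by the constant $2\bar\alpha$, so their collinear subtractions are identical. Integrating over $1-x_1<x_2<1$ gives a difference of $2\bar\alpha x_1$. The virtual terms sit at $x_1=1$ and are fixed by the normalization. Thus

$$
c_n^S=c_n^V+\int_0^1dx\,(x^n-1)\,2x=c_n^V-\frac n{n+2},\tag{16}
$$

in agreement with the coefficient function for Higgs decay [16]. The substitution $u\to\gamma_5u$ shows that $J_P$ has the same coefficient.

Non-singlet evolution gives $D_n^H\propto\alpha_s^{\,2C_Fg_n/\beta_0}$, with $g_n=2S_1-\frac32-\frac1{N(N+1)}$. Eliminating $D_n^H$ from Eqs. (11) and (12), we obtain our main result,

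$$
\sum_{X=H\bar{\bf B}'}z_X^n\,R_X\le F_H\,U_n\,\langle z^n\rangle_H ,\qquad
U_n=\frac{1+\bar\alpha(m_B)c_n^S}{1+\bar\alpha(\sqrt s)c_n^V}
\left[\frac{\alpha_s(m_B)}{\alpha_s(\sqrt s)}\right]^{2C_Fg_n/\beta_0}.\tag{17}
$$

It also holds separately for $R^S$ and $R^P$, with the right side halved. Since $U_0=1$, the $n=0$ bound needs only the total yield.

For $n>0$ we need the spectrum, which is measured in $x=|\vec p|/p_{\max}$, with $p_{\max}^2=s/4-m_H^2$. To avoid a fit, we use only its mean $\bar x$ and the fact that it has a single peak, at $x_*$. For any convex function $\phi$,

$$
\langle\phi\rangle\le\frac{w}{1-x_*}\int_{x_*}^1\phi\,dx+\frac{1-w}{x_*}\int_0^{x_*}\phi\,dx,\qquad w=2\bar x-x_* .\tag{18}
$$

To prove this, slice the density into horizontal layers and cut each layer at $x_*$. The density becomes a mixture of uniform distributions between $x_*$ and a variable point $y\in[0,1]$, which is Khinchine's representation [17]. Its mean is $\bar x=(x_*+\langle y\rangle)/2$, so $\langle y\rangle=w$. The function

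$$
\Phi(y)=\int_0^1du\,\phi\big(x_*+u(y-x_*)\big)
$$

is convex, and hence $\Phi(y)\le y\,\Phi(1)+(1-y)\,\Phi(0)$. Averaging over $y$ gives Eq. (18).

The function $z(x)=\big(\sqrt{m_H^2+x^2p_{\max}^2}+xp_{\max}\big)/\sqrt s$ is positive and convex, so we may take $\phi=z^n$. The integrals follow from

$$
\int z^n\,dx=\frac{\sqrt s}{2p_{\max}}\left[\frac{z^{n+1}}{n+1}+\frac{m_H^2}{s}\,\frac{z^{n-1}}{n-1}\right],\qquad n>1 .\tag{19}
$$

Finally, the $c\bar u$ state has isospin $1/2$. This divides each rate among the charge states as

$$
\begin{aligned}
\Sigma_c^+\bar p:\Sigma_c^0\bar n&=\tfrac13:\tfrac23,\\
\Xi_c^+\bar\Sigma^-:\Xi_c^0\bar\Sigma^0&=\tfrac23:\tfrac13,\\
\Sigma_c^{++}\bar\Delta^{--}:\Sigma_c^+\bar\Delta^-:\Sigma_c^0\bar\Delta^0&=\tfrac12:\tfrac13:\tfrac16 .
\end{aligned}\tag{20}
$$

It also forbids exchange in $\Lambda_c^+\bar\Delta^-$, as noted by Luo and Rosner [18].

## III. Numerical analysis

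For a direct comparison, we take the inputs of Ref. [6]:

$$
(V_{cb},V_{ud},V_{us})=(0.0421,\,0.975,\,0.2245),\qquad (f_B,f_{B_s})=(0.19,\,0.23)\ {\rm GeV}.
$$

We also use $\tau_{B^0}=\tau_{B_s}=1.52$ ps, $\bar m_c(m_B)=0.88$ GeV and $\alpha_s(m_B)=0.210$, so that $K=1.52$. Equation (7) gives

$$
{\cal B}_{\rm inc}(\bar B^0)=1.42\times10^{-2}\,a_2^2,\qquad
{\cal B}_{\rm inc}(\bar B_s^0)=1.11\times10^{-3}\,a_2^2 .\tag{21}
$$

At $a_2=0.04$, the value of Ref. [6], these are $2.27\times10^{-5}$ and $1.78\times10^{-6}$.

Table I lists the radiatively corrected cross sections measured by Belle at $\sqrt s=10.52$ GeV [19]. We normalize them to $\sigma_{c\bar c}=1.11$ nb, the perturbative value for $\alpha_s(\sqrt s)=0.176$. The $c\bar c$ current is isoscalar, so all charge states of a multiplet have equal yields. We use ${\cal B}(\Xi_c^0\to\Xi^-\pi^+)=(1.43\pm0.27)\%$ [1]. The corresponding $\Omega_c^0$ branching ratio is unmeasured, and we keep it explicit through $r=1\%/{\cal B}(\Omega_c^0\to\Omega^-\pi^+)$.

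**Table I.** Cross sections from Ref. [19], and fragmentation fractions summed over the charge states of each multiplet.

| Measured state | $\sigma$ (pb) | $F_H\times10^3$ |
|---|---|---|
| $\Lambda_c^+$ | $141.8\pm7.8$ | $63.9\pm3.5$ |
| $\Sigma_c(2455)^0$ | $7.96\pm1.1$ | $10.8\pm1.5$ |
| $\Sigma_c(2520)^0$ | $7.77\pm1.3$ | $10.5\pm1.8$ |
| $\Lambda_c(2595)^+$ | $10.16\pm0.92$ | $4.6\pm0.4$ |
| $\Lambda_c(2625)^+$ | $15.37\pm1.3$ | $6.9\pm0.6$ |
| $\Xi_c^0\to\Xi^-\pi^+$ | $0.332\pm0.016$ | $20.9\pm4.1$ |
| $\Omega_c^0\to\Omega^-\pi^+$ | $0.0130\pm0.0017$ | $(0.59\pm0.08)\,r$ |

For $\Lambda_c^+\bar p$ we take $n=6$, for which the power corrections discussed in Sec. IV are still moderate. Then $c_6^V=12.09$, $c_6^S=11.34$ and $g_6=3.668$. With $\beta_0=23/3$,

$$
U_6=1.037\times1.253=1.30 .\tag{22}
$$

The $\Lambda_c^+$ spectrum has a single broad peak near $x=0.6$ [20], and BaBar measures $\bar x=0.574\pm0.009$ [21]. We raise the mean to $0.62$. This allows for two standard deviations and for the few-percent softening caused by initial-state radiation [22]. For $x_*=(0.5,\,0.6,\,0.7)$, Eqs. (18) and (19) give $\langle z^6\rangle\le(0.174,\,0.184,\,0.198)$, and we adopt $0.20$.

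In $\bar B^0\to\Lambda_c^+\bar p$, we have $|\vec p|=2.021$ GeV, $z_X=0.961$ and $z_X^6=0.786$. Hence

$$
R_{\Lambda_c^+\bar p}\le\frac{0.0639\times1.30\times0.20}{0.786}=0.021 .\tag{23}
$$

The $\bar B_s^0$ limit is the same to this accuracy. Equation (9) reads $R^S=0.124\,|f_0|^2$ and $R^P=1.05\,|g_0|^2$, and each is at most half of Eq. (23). The timelike form factors therefore satisfy

$$
|f_0^{\Lambda_c\bar p}(m_B^2)|\le0.29,\qquad |g_0^{\Lambda_c\bar p}(m_B^2)|\le0.10 .\tag{24}
$$

For the other modes we use $n=0$ with the weights of Eq. (20). The $\Xi_c'$ modes are covered by $F_{\Xi_c}$, because $\Xi_c'$ decays to $\Xi_c\gamma$. The results are given in Table II. The inputs and higher orders in $\alpha_s$ make each limit uncertain by about 20%.

**Table II.** Upper limits on the factorizable $W$-exchange contribution, compared with the central values of Ref. [6]. Branching ratios are given for $a_2=0.04$ and scale as $a_2^2$. The $\Sigma_c$ rows also apply to $\Sigma_c(2520)$, and the $\bar\Sigma$ rows to $\bar\Sigma(1385)$.

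| Final state | $R_X\times10^3$ | ${\cal B}_{\rm fac}(\bar B^0)\times10^7$ | Ref. [6] | ${\cal B}_{\rm fac}(\bar B_s^0)\times10^8$ | Ref. [6] |
|---|---|---|---|---|---|
| $\Lambda_c^+\bar p$ | 21 | 4.8 | 100 | 3.7 | 80 |
| $\Xi_c^+\bar\Sigma^-$ | 14 | 3.2 | 110 | 2.5 | 90 |
| $\Xi_c^0\bar\Sigma^0$ | 7.0 | 1.6 | 60 | 1.2 | 40 |
| $\Xi_c^0\bar\Lambda$ | 21 | 4.7 | 20 | 3.7 | 20 |
| $\Sigma_c^+\bar p$ | 3.6 | 0.82 | 29 | 0.64 | 23 |
| $\Sigma_c^0\bar n$ | 7.2 | 1.6 | 58 | 1.3 | 45 |
| $\Xi_c'^+\bar\Sigma^-$ | 14 | 3.2 | 31 | 2.5 | 25 |
| $\Xi_c'^0\bar\Sigma^0$ | 7.0 | 1.6 | 16 | 1.2 | 12 |
| $\Xi_c'^0\bar\Lambda$ | 21 | 4.7 | 46 | 3.7 | 36 |
| $\Omega_c^0\bar\Xi^0$ | $0.59\,r$ | $0.13\,r$ | 64 | $0.10\,r$ | 51 |
| $\Sigma_c^{++}\bar\Delta^{--}$ | 5.4 | 1.2 | – | 0.96 | – |
| $\Sigma_c^+\bar\Delta^-$ | 3.6 | 0.82 | – | 0.64 | – |
| $\Sigma_c^0\bar\Delta^0$ | 1.8 | 0.41 | – | 0.32 | – |
| $\Lambda_c(2595)^+\bar p$ | 4.6 | 1.0 | – | 0.81 | – |
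| $\Lambda_c(2625)^+\bar p$ | 6.9 | 1.6 | – | 1.2 | – |

## IV. Discussions and Conclusions

The form factors of Ref. [6] already conflict with Eq. (8), which uses no fragmentation data. The ten $\bar B^0$ branching ratios predicted there add up to $5.3\times10^{-5}$. By Eq. (9), at least 85% of each comes from $J_P$, giving at least $4.5\times10^{-5}$. The entire pseudoscalar channel supplies only $1.14\times10^{-5}$. The excess is a factor of 4, and it is still about 2.7 when every prediction is lowered by its quoted error. Changing $a_2$ does not help, because it cancels in $R_X$.

Equation (17) is much stronger. Reference [6] has $f_0=0.59$ and $g_0=0.62$ for $\Lambda_c^+\bar p$, to be compared with Eq. (24). Its six $\Xi_c^{(\prime)}$ modes share a single bound, which their sum exceeds by a factor of 60.

The main theoretical uncertainty comes from power corrections to Eq. (12). Their nominal sizes are $m_H^2/m_B^2\simeq0.2$ and $n\,m_p^2/(m_B^2-m_H^2)\simeq0.04\,n$. We have no rigorous bound on them. If they multiply the moment by $\kappa$, the limits in Table II are multiplied by $\kappa$. There are three reasons to expect that the limits are conservative.

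First, the phase space $d^3p/E=4\pi|\vec p|^2dz/z$ contains a factor $(1-m_H^2/z^2Q^2)^2$ relative to the massless case. For $\Lambda_c^+$ at $z=0.8$, this is $0.50$ at $Q=m_B$ and $0.86$ at $Q=10.52$ GeV. We have omitted this suppression.

Second, Eq. (18) is saturated by a spectrum that stays flat up to $x=1$, whereas the measured one falls to zero. For illustration, the shape $x^5(1-x)^3$ has a similar mean and peak, and gives $\langle x^6\rangle=0.09$.

Third, the $n=0$ bound can be tested at a nearby energy. BESIII finds $\sigma(e^+e^-\to\Lambda_c^+\bar\Lambda_c^-)\simeq90$ pb at 4.95 GeV [23]. This is about 2% of $\sigma_{c\bar c}$, below $F_{\Lambda_c}=6.4\%$ even though the threshold is close.

Recovering Eq. (2) at $a_2=0.04$ would need $\kappa\gtrsim20$. In the $\Xi_c$ sector, the required $\kappa=60$ would mean more than one charmed baryon per charm quark.

The coefficient $a_2$ depends on the renormalization scale and is often treated as an effective parameter, so we have kept it explicit. At $|a_2|=0.2$ the limits are 25 times larger than in Table II, and become comparable to Eq. (2). However, the full set of rates in Ref. [6] requires $|a_2|\ge0.31$. Even at that value, every $\Xi_c$ produced by the current would have to come from one of six two-body states.

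Our bound also constrains explanations of the measured rates. With $a_2=0.04$, adding the maximal factorizable amplitude to the pole-model emission rate of $0.4\times10^{-5}$ [6] gives at most ${\cal B}(\bar B^0\to\Lambda_c^+\bar p)=0.7\times10^{-5}$, even for fully constructive interference. In the PQCD calculation [7], emission alone gives $2.2\times10^{-5}$, so exchange alone corresponds to roughly $5\times10^{-6}$. This can be purely factorizable only if $|a_2|\gtrsim0.13$.

The same argument applies to $\bar B_s^0\to\Lambda_c^+\bar\Lambda_c^-$, although with larger power corrections. The divergence of the current is now $2m_c\bar c\gamma_5c$. The inclusive width is twice Eq. (7), with $V_{uq}\to V_{cs}$, so ${\cal B}_{\rm inc}=4.2\times10^{-2}a_2^2$. The $n=0$ bound gives

$$
{\cal B}_{\rm fac}(\bar B_s^0\to\Lambda_c^+\bar\Lambda_c^-)\le2.7\times10^{-3}\,a_2^2 .\tag{25}
$$

At $a_2=0.04$, this is less than a tenth of the central value in Eq. (1).

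We have not bounded ${\cal A}_{\rm nf}$, and Table II therefore does not limit the total branching ratios. It does allow ${\cal A}_{\rm nf}$ to be isolated in the pure exchange modes. For $\bar B_s^0\to\Lambda_c^+\bar p$, the triangle inequality gives

$$
\sqrt{{\cal B}_{\rm nf}}\ \ge\ \sqrt{{\cal B}}-4.8\times10^{-3}\,|a_2| ,\tag{26}
$$

where ${\cal B}_{\rm nf}$ is the branching ratio from ${\cal A}_{\rm nf}$ alone.

In summary, positivity and measured charm fragmentation bound the factorizable $W$-exchange amplitude in $\bar B_{(s)}^0\to{\bf B}_c\bar{\bf B}'$ decays without a form-factor model. At leading power, $\Lambda_c^+\bar p$ takes at most 2.1% of the inclusive exchange width, and $\Sigma_c^+\bar p$ at most 0.36%. The resulting limits lie 20 to 35 times below the predictions in Eq. (2), and they cover the decuplet and excited-baryon modes as well. A signal well above them in $\bar B_s^0\to\Lambda_c^+\bar p$, $\bar B^0\to\Xi_c^+\bar\Sigma^-$ or $\bar B^0\to\Sigma_c^{++}\bar\Delta^{--}$ at LHCb or Belle II would be evidence for nonfactorizable $W$-exchange.

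## References

[1] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[2] LHCb Collaboration, first observation of $\bar B_s^0\to\Lambda_c^+\bar\Lambda_c^-$ (2025); value as quoted in arXiv:2612.09843.

[3] J. G. Körner, Z. Phys. C **43**, 165 (1989).

[4] H. Y. Cheng and K. C. Yang, Phys. Rev. D **67**, 034008 (2003).

[5] X. G. He, T. Li, X. Q. Li and Y. M. Wang, Phys. Rev. D **75**, 034011 (2007).

[6] Y. K. Hsiao, S. Y. Tsai, C. C. Lih and E. Rodrigues, arXiv:1906.01805.

[7] Z. T. Zou, Y. Li and Z. Rui, arXiv:2607.02876.

[8] C. K. Chua, arXiv:2604.18366; arXiv:2609.08053.

[9] Z. D. Duan, X. Huang, D. H. Li, R. H. Li, J. P. Wang and F. S. Yu, arXiv:2605.18574.

[10] C. G. Boyd, B. Grinstein and R. F. Lebed, hep-ph/9412324; T. Blake, S. Meinel, M. Rahimi and D. van Dyk, arXiv:2205.06041.

[11] C. G. Boyd and I. Z. Rothstein, hep-ph/9607418.

[12] S. D. Drell and T. M. Yan, Phys. Rev. Lett. **24**, 181 (1970); G. B. West, Phys. Rev. Lett. **24**, 1206 (1970); E. D. Bloom and F. J. Gilman, Phys. Rev. Lett. **25**, 1140 (1970); J. D. Bjorken and J. Kogut, Phys. Rev. D **8**, 1341 (1973).

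[13] K. G. Chetyrkin, Phys. Lett. B **390**, 309 (1997).

[14] J. C. Collins, D. E. Soper and G. Sterman, hep-ph/0409313; J. C. Collins, Phys. Rev. D **58**, 094002 (1998).

[15] G. Altarelli, R. K. Ellis, G. Martinelli and S. Y. Pi, Nucl. Phys. B **160**, 301 (1979); P. Nason and B. R. Webber, Nucl. Phys. B **421**, 473 (1994).

[16] G. Corcella, Nucl. Phys. B **705**, 363 (2005).

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. V.9.

[18] Z. Luo and J. L. Rosner, hep-ph/0302110.

[19] M. Niiyama *et al.* (Belle Collaboration), arXiv:1706.06791, Table I.

[20] R. Seuster *et al.* (Belle Collaboration), hep-ex/0506068; A. J. Bevan *et al.*, Eur. Phys. J. C **74**, 3026 (2014).

[21] B. Aubert *et al.* (BaBar Collaboration), hep-ex/0609004.

[22] M. Cacciari, P. Nason and C. Oleari, JHEP **04**, 006 (2006).

[23] M. Ablikim *et al.* (BESIII Collaboration), Phys. Rev. Lett. **131**, 191901 (2023).
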